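\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\begin{document}

\title{Vacuum field noise spectra determine both the worldline and the field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacuum noise recorded by an Unruh--DeWitt detector depends on its worldline and on the mass spectrum of the field. It is shown here that a change of one cannot be compensated by a change of the other. The field may be any scalar Wightman field in four dimensions, and it is not assumed to be known. For each of Letaw's five accelerated stationary types, the Laplace transform of the transition rate is invariant under an involution that is the same for all fields. This balance law reduces to the Unruh relation for hyperbolic motion, and in every case it fixes curvature, torsion and hypertorsion exactly, up to signs. Stationarity is then dropped. For every real-analytic worldline that has infinite proper duration or is not algebraic, the noise on an arbitrarily short interval determines the worldline up to a Poincar\'e transformation, together with the whole K\"all\'en--Lehmann measure of the field.
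\end{abstract}

\section{Introduction}

A falling body tells us about gravity because its fall does not depend on what it is made of. The Unruh effect \cite{unruh} is universal in a similar way. With $\hbar=c=k=1$, a detector of constant linear acceleration $\kappa$ has excitation and de-excitation rates in detailed balance at the temperature
\begin{equation}
T=\frac{\kappa}{2\pi}.
\end{equation}
By the work of Bisognano, Wichmann and Sewell \cite{bw}, this holds for every Wightman field. The acceleration can thus be measured without knowing which field produces the noise.

Letaw \cite{letaw} found the six types of worldline on which the vacuum field noise (VFN) of a massless scalar is stationary. Rosu \cite{rosu} proposed using these noises as radiometric standards for the curvature invariants. He noted that the correspondence is exact for hyperbolic motion and at least approximate for the other types, and he left nonstationary noises outside his equivalence statements. Three questions arise.
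(i) Do the other stationary motions obey an exact law common to all fields?
(ii) Does that law fix the curvature invariants?
(iii) Can a general motion in one field imitate a different motion in another?

Much has been learned since for a field given in advance. Gap-dependent temperatures were studied on all the stationary worldlines of the massless field \cite{good}. The large-gap response on nonstationary worldlines was related to derivatives of the invariants by Obadia and Milgrom \cite{om}, and to complex-time singularities by Matsuda \cite{matsuda}. The closest result to the present one is that of Ahmadzadegan and Kempf \cite{ak}, who reconstruct an arbitrary trajectory from the emission amplitudes of a free field of given mass. Detectors can also measure two-point functions \cite{drgm} and recover the spacetime metric from them \cite{pm}. In the opposite direction, spectral representations were used in \cite{adsv} to study modified fields on a prescribed hyperbolic worldline. I know of no earlier uniqueness theorem in which the motion and the field are both unknown.

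Below, the answer to (i) and (ii) is yes. The answer to (iii) is no, for all real-analytic worldlines except possibly algebraic arcs of finite duration. Only transition probabilities of the detector are used.

Several mathematical ideas are borrowed. The problem reduces to one on metric transforms, a notion studied by von Neumann and Schoenberg \cite{ns}. Section 3 uses Ax's theorem \cite{ax}, and Section 5 adapts his use of K\"ahler differentials. The four-point identity reached there is the classical test for a function of a sum, familiar from web geometry and from the Elekes--R\'onyai problem \cite{er}. Other rigidity results for kernels of finite rank may be found in \cite{hy}.

\section{Quantum detector responses and the equivalence statement}

The metric is $(+,-,-,-)$. A \emph{worldline} is a smooth future-directed timelike curve $x(s)$, parametrized by proper time on an open interval. Put
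\[
K(s,s')=\big(x(s)-x(s')\big)^2,\qquad \sigma(s,s')={\rm sgn}(s-s')\sqrt{K(s,s')}.
\]
The chord equals $(s-s')$ times the mean four-velocity. Hence it equals $\sigma n$, with $\sigma$ smooth and $n(s,s')$ a smooth unit future timelike vector. Moreover
\begin{equation}\label{sigma}
\partial_s\sigma>0>\partial_{s'}\sigma,\qquad |\sigma|\ge|s-s'|,\qquad \sigma=s-s'+O\big((s-s')^3\big).
\end{equation}
The worldline is \emph{stationary} if $K$ depends only on $s-s'$.

The differences $x(s)-x(s_0)$ span a subspace containing a timelike vector, hence a nondegenerate one. Choose a basis $x(s_j)-x(s_0)$ of it. Then $x(s)$ is recovered linearly from
\begin{equation}\label{tri}
2\,\big(x(s)-x(s_0)\big)\cdot\big(x(s_j)-x(s_0)\big)=K(s,s_0)+K(s_j,s_0)-K(s,s_j).
\end{equation}
By Witt's theorem, $K$ therefore fixes the worldline up to a Poincar\'e transformation, space reflections included.

A \emph{field} will mean a Hermitian scalar Wightman field with its vacuum expectation value subtracted and with nonzero two-point function. It may be free or interacting. Its two-point function is a superposition of free ones with a positive, polynomially bounded K\"all\'en--Lehmann measure $\rho(dm^2)\neq0$ \cite{rs}. At the timelike separation $rn$ it equals
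\begin{equation}\label{w}
w(r)=\int_0^\infty e^{-iEr}\mu(E)\,dE,\qquad
\mu(E)=\frac1{4\pi^2}\int_{m\le E}\sqrt{E^2-m^2}\,\rho(dm^2).
\end{equation}
This distribution is the boundary value of a function holomorphic in ${\rm Im}\,r<0$. For $z>0$ set
\[
G(z)=w(-i\sqrt z)=\int_0^\infty e^{-E\sqrt z}\mu(E)\,dE .
\]
The function $G$ is analytic and $G'<0$. Also $G(z)\to\infty$ as $z\to0$, because $\mu$ is nondecreasing and nonzero. Inverting a Laplace and an Abel transform, one sees that $G$ determines $\rho$.

The VFN on the worldline is the distribution $\W(s,s')=w(\sigma(s,s'))$. To lowest order, an Unruh--DeWitt (UDW) detector with gap $E$ and real switching function $\chi\in C_0^\infty$ has the transition probability
\begin{equation}
F(\chi,E)=\iint\chi(s)\chi(s')\,e^{-iE(s-s')}\,\W(s,s')\,ds\,ds'.
\end{equation}
The coupling constant is absorbed into $\rho$, and $E<0$ describes de-excitation. Knowing $F$ is the same as knowing $\W$. Indeed, polarization in $\chi$ at $E=0$ gives the symmetric part of $\W$. The derivative in $E$ gives $(s-s')$ times the antisymmetric part. The remaining ambiguity, a multiple of $\delta(s-s')$, is symmetric and so is absent.

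\begin{theorem}[Quantum detector equivalence]\label{main}
Let $x$ be a real-analytic worldline on an interval $I$. Assume that $I$ is unbounded, or that $x$ does not lie on an algebraic curve. Let $\tilde x$ be any smooth worldline on an open subinterval $J\subset I$, and let $\rho,\tilde\rho$ be the measures of any two fields. Suppose that $(x,\rho)$ and $(\tilde x,\tilde\rho)$ give the same $F(\chi,E)$ for all real $\chi\in C_0^\infty(J)$ and all real $E$. Then $\tilde\rho=\rho$, and $\tilde x$ is a Poincar\'e transform of $x$ on $J$.
\end{theorem}

A tilde will always mark the objects belonging to $(\tilde x,\tilde\rho)$. A kernel has \emph{finite rank} if it is a finite sum of products $a(s)b(s')$ of smooth functions. Expanding the square shows that $K$ and $\tilde K$ have finite rank.

\begin{lemma}\label{ode}
Let $x$ be real-analytic on $I$. Let $\Psi$ be smooth and even, and let $\Psi(\sigma)$ have finite rank on $J\times J$. Then $\Psi$ is real-analytic on $\sigma(J\times J)$. If $I$ is unbounded, $\Psi$ continues analytically to all of $\R$.
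\end{lemma}

\begin{proof}
Fix $s_0\in J$. The functions $\partial_{s'}^j\Psi(\sigma(s,s'))|_{s'=s_0}$, $j\ge0$, span a finite-dimensional space. So one of them, say the $N$-th, is a linear combination of the earlier ones. In the variable $r=\sigma(s,s_0)$ this is a linear differential equation for $\Psi$. Its coefficients are analytic on $\sigma(I,s_0)$, and its leading coefficient $(\partial_{s'}\sigma)^N$ has no zeros. Hence $\Psi$ is analytic and continues to $\sigma(I,s_0)$. For unbounded $I$ this interval contains a closed half-line starting at $0$, by (\ref{sigma}), and evenness supplies the other half-line.
\end{proof}

\begin{lemma}\label{red}
Under the hypotheses of Theorem \ref{main} there is a real-analytic function $\varphi(z)=z+O(z^2)$ such that
\begin{equation}\label{phi}
\tilde K=\varphi(K)\ \mbox{ on }J\times J,\qquad G(z)=\tilde G\big(-\varphi(-z)\big)\ \mbox{ for small }z>0 .
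\end{equation}
The worldline $\tilde x$ is real-analytic. If $I$ is unbounded, $\tilde x$ continues analytically to a curve on $I$, and $\tilde K=\varphi(K)$ persists on $I\times I$.
\end{lemma}

\begin{proof}
We have $w(\sigma)=\tilde w(\tilde\sigma)$. The vector field $V=(\partial_{s'}\sigma)\partial_s-(\partial_s\sigma)\partial_{s'}$ annihilates the left side, so $(V\tilde\sigma)\,\tilde w'(\tilde\sigma)=0$. The boundary value $\tilde w'$ of a nonzero holomorphic function cannot vanish on an interval. Hence $V\tilde\sigma=0$.

By the monotonicity in (\ref{sigma}), each level set of $\sigma$ in $J\times J$ is a graph over an interval, and so is connected. Therefore $\tilde\sigma=\psi(\sigma)$, with $\psi$ smooth, odd and increasing, and $\psi'(0)=1$. It follows that $w=\tilde w\circ\psi$.

Lemma \ref{ode} applies to $\psi^2$, so $\psi(r)^2=\varphi(r^2)$ with $\varphi$ analytic. Then $\psi$ is analytic at $0$, and $w=\tilde w\circ\psi$ extends to a lower half-disc. Setting $r=-i\sqrt z$ gives the second relation in (\ref{phi}). The assertions on $\tilde x$ follow from Lemma \ref{ode}, from (\ref{tri}) applied to $\tilde x$, and from the identity theorem.
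\end{proof}

I call $\varphi$ the \emph{calibration function}. Theorem \ref{main} is now reduced to the claim $\varphi(z)=z$, which gives $\tilde K=K$ and $\tilde G=G$. The claim is proved in Section 4 for stationary $x$, and in Sections 5 and 6 for nonstationary $x$.

\section{The six types of stationary VFNs and their balance laws}

Stationary worldlines are arcs of orbits of one-parameter Poincar\'e groups, with constant curvature $\kappa$, torsion $\tau$ and hypertorsion $\nu$ \cite{letaw}. I extend them to all $s$. The function $f(t)=-K(it,0)$ is even and entire. Suppose the Lorentz generator is a boost of rate $\alpha$ combined with a commuting rotation of rate $\omega$. Then $\dot x(s)\cdot\dot x(0)=(1+b)\cosh\alpha s-b\cos\omega s$ with $b\ge0$, and two integrations give
\begin{equation}\label{f}
f(t)=2(1+b)\,\frac{1-\cos\alpha t}{\alpha^2}-2b\,\frac{\cosh\omega t-1}{\omega^2}.
\end{equation}
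Limits are understood if $\alpha$ or $\omega$ vanishes. For $b>0$ the invariants satisfy
\[
\kappa^2=(1+b)\alpha^2+b\omega^2,\qquad \kappa^2-\tau^2-\nu^2=\alpha^2-\omega^2,\qquad |\kappa\nu|=\alpha\omega .
\]
The only other generator is a null rotation, for which $\dot x(s)\cdot\dot x(0)=1+\kappa^2s^2/2$. In the numbering of \cite{rosu} the cases are as follows.

\medskip\noindent
\underline{1. Inertial.} $f=t^2$.

\noindent
\underline{2. Hyperbolic.} Eq.~(\ref{f}) with $b=0$ and $\alpha=\kappa>0$.

\noindent
\underline{3. Circular.} Eq.~(\ref{f}) with $\alpha=0$ and $b,\omega>0$.

\noindent
\underline{4. Cusped.} $f=t^2-\kappa^2t^4/12$ with $\kappa>0$.

\noindent
\underline{5. Catenary.} Eq.~(\ref{f}) with $\omega=0$ and $b,\alpha>0$.

\noindent
\underline{6. Hypertorsional.} Eq.~(\ref{f}) with $\alpha,\omega,b>0$.

\medskip
In types 3--6, $f\to-\infty$ as $t\to\infty$. In each of types 2--6, $f$ thus has a first positive zero $\beta$. For type 1 put $\beta=\infty$.

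The noise $\W(s,0)$ is a distribution of positive type. By the Bochner--Schwartz theorem it equals $\frac1{2\pi}\int e^{iEs}R(dE)$, with $R$ a positive tempered measure. This $R$ is the transition rate as a function of the gap. Define
\[
L(t)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{Et}R(dE).
\]

\begin{theorem}[Balance law]\label{bal}
For every field and every stationary worldline, $L(t)=G(f(t))$ on $(0,\beta)$. For types 2--6 the following also hold.

\noindent
(a) The function $f$ has exactly one critical point $t_*$ in $(0,\beta)$, a nondegenerate maximum. Let $\iota$ be the analytic involution of $(0,\beta)$ that fixes $t_*$ and exchanges points with equal values of $f$. Then, for every field,
\begin{equation}\label{law}
\int e^{Et}R(dE)=\int e^{E\iota(t)}R(dE),\qquad 0<t<\beta .
\end{equation}

\noindent
(b) The germ of $\iota$ at $t_*$ determines $f$. It therefore determines the worldline up to Poincar\'e transformations, and with it $|\kappa|$, $|\tau|$ and $|\nu|$.
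\end{theorem}

Part (b) uses the following theorem of Ax \cite{ax}. \emph{If $\xi_1,\dots,\xi_N$, $N\geq1$, are holomorphic germs of one variable, linearly independent over $\mathbb Q$ modulo constants, then the field $\C(\xi_1,\dots,\xi_N,e^{\xi_1},\dots,e^{\xi_N})$ has transcendence degree at least $N+1$ over $\C$.}

\begin{proof}
Near $s=0$, $\W(s,0)$ is the boundary value from below of the holomorphic function $w(\sigma(s,0))$. This function continues along $s=-it$, $0<t<\beta$, where its value is $G(f(t))$.

Split $\W=\W_-+\W_+$ according to $E\le0$ and $E>0$. The first term is holomorphic below the real axis and the second above it. Near $s=0$, $\W_+=\W-\W_-$ is also a boundary value from below. By the edge-of-the-wedge theorem it is analytic there. So $\int_{E>0}e^{Et}R(dE)$, which converges for $t<0$, continues analytically to all real $t<\beta$. The abscissa of convergence of the Laplace transform of a positive measure is a singular point \cite{widder}. The integral therefore converges for $t<\beta$, and $L=G\circ f$.

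(a) As $L$ is not constant, $R$ is not concentrated at $E=0$, so $L''>0$. By Rolle's theorem $f$ has a critical point in $(0,\beta)$. At any such point $L'=0$ and $L''=G'(f)f''$. Hence the point is unique and $f''<0$ there. Eq.~(\ref{law}) follows from $f\circ\iota=f$.

(b) Let $f$ and $\tilde f$ have the same $\iota$ near their common maximum $t_*$. If $\iota$ is affine, then $\iota(t)=2t_*-t$. Being even as well, $f$ and $\tilde f$ are periodic and hence bounded on $\R$. Both are then of type 2, with $\kappa=\pi/t_*$.

Suppose $\iota$ is not affine. Take a basis of the additive group generated by the imaginary exponents $i\alpha,i\tilde\alpha$ that occur. Add a basis of the group generated by the real exponents $\omega,\tilde\omega$ that occur. Call the resulting numbers $\lambda_1,\dots,\lambda_N$. They are linearly independent over $\mathbb Q$. Since $\iota$ is not affine, the $2N$ germs $\lambda_jt$, $\lambda_j\iota(t)$ are linearly independent over $\mathbb Q$ modulo constants.

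Consider the Laurent polynomial ring $\C[t,t',Y_j^{\pm1},Y_j'^{\pm1}]$ and the substitution
\[
t'\mapsto\iota(t),\qquad Y_j\mapsto e^{\lambda_jt},\qquad Y_j'\mapsto e^{\lambda_j\iota(t)} .
\]
The ring is factorial of dimension $2N+2$. By Ax's theorem (trivially if $N=0$), its image has transcendence degree at least $2N+1$. The kernel is thus a prime of height at most one, and so is a principal ideal $(H)$.

Write $f(t)=P(t,Y)$ and $\tilde f(t)=\tilde P(t,Y)$. Both $A=P(t,Y)-P(t',Y')$ and its analogue $\tilde A$ are multiples of $H$. For any derivations $D_1,D_2$ of the ring it follows that
\[
D_1A\;D_2\tilde A-D_2A\;D_1\tilde A\in(H).
\]
Use three derivations: $\partial/\partial t$, the sum of $\lambda_jY_j\,\partial/\partial Y_j$ over imaginary $\lambda_j$, and the same sum over real $\lambda_j$. After substitution they extract from $A$ the polynomial, trigonometric and hyperbolic parts of $f'$. So the triples of parts of $f'$ and of $\tilde f'$ are proportional, with ratio $\tilde f'/f'$.

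If at least two parts are nonzero, this ratio lies in two of the three fields generated by $t$, by the imaginary exponentials, and by the real exponentials. These generators are algebraically independent, so the ratio is constant. It equals $1$ because $f$ and $\tilde f$ are both $t^2+O(t^4)$. If only one part is nonzero, both worldlines are of type 2 or both are of type 4. Then $t_*=\pi/\kappa$ or $t_*=\sqrt6/\kappa$ fixes $\kappa$.
\end{proof}

\section{Field-independent radiometric standards}

For hyperbolic motion $\iota(t)=2\pi/\kappa-t$, and (\ref{law}) is equivalent to Unruh's relation $R(-E)=e^{2\pi E/\kappa}R(E)$. For the cusp, the reflection of $t$ becomes a reflection of $t^2$:
\[
t^2+\iota(t)^2=12/\kappa^2 .
\]
As a check, the known massless cusp rate \cite{letaw,om} and its transform are
\[
R(E)=\frac{\kappa\,e^{-2\sqrt3|E|/\kappa}}{8\sqrt3\,\pi}+\frac{|E|\,\theta(-E)}{2\pi},\qquad
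L(t)=\frac1{4\pi^2}\left(\frac1{t^2}+\frac1{12/\kappa^2-t^2}\right),
\]
and the symmetry is visible. For types 3, 5 and 6, $\iota(t)$ is the second root of $f(\iota)=f(t)$ in $(0,\beta)$. No evaluation of the spectrum is needed, even for type 6.

The radiometric principle of \cite{rosu} can now be given an exact form.

\medskip\noindent
\emph{On an accelerated stationary worldline, form the Laplace transform $L$ of the recorded rates and pair the points at which it takes equal values. This pairing is the same for every scalar field, and it fixes the curvature invariants up to signs. The field is then obtained from $G=L\circ f^{-1}$.}
\medskip

\begin{proof}[Proof of Theorem \ref{main} for stationary $x$]
By (\ref{phi}), $\tilde x$ is stationary too, and $\tilde f=-\varphi(-f)$ near $0$. Hence $G\circ f=\tilde G\circ\tilde f$ for small $t>0$. The two sides are analytic and diverge at $\beta$ and $\tilde\beta$ respectively, when these are finite. So $\beta=\tilde\beta$ and $L=\tilde L$. If $\beta=\infty$, both worldlines are inertial. Otherwise $\iota=\tilde\iota$, and Theorem \ref{bal}(b) applies. In both cases $f=\tilde f$, so $\varphi(z)=z$.
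\end{proof}

\section{Nonstationary VFNs}

From now on $x$ is nonstationary. The ratio
\[
Q(s,s')=\partial_s\sigma/\partial_{s'}\sigma=\partial_sK/\partial_{s'}K
\]
is analytic on $I\times I$. The following test will be used repeatedly.

\begin{lemma}\label{four}
For nonstationary $x$, the identity
\begin{equation}\label{web}
Q(s_1,s_3)\,Q(s_2,s_4)=Q(s_1,s_4)\,Q(s_2,s_3)
\end{equation}
cannot hold on a nonempty open subset of $I^4$.
\end{lemma}

\begin{proof}
It would hold on all of $I^4$ by analyticity. By (\ref{sigma}), $Q=-1+O((s-s')^2)$. Taking $s_2=s_3$ and fixing $s_4$ gives $Q(s,s')=-a(s)/a(s')$ for some function $a$. The absence of a term linear in $s-s'$ makes $a$ constant. Thus $(\partial_s+\partial_{s'})\sigma=0$, and $x$ is stationary.
\end{proof}

I recall the facts needed about K\"ahler differentials \cite{eis}. For a field $M\supset\C$, let $\Omega(M)$ be the $M$-vector space generated by symbols $\delta a$, $a\in M$, subject only to $\C$-linearity and the Leibniz rule.
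\begin{itemize}
\item Elements $a_j$ are algebraically independent over $\C$ exactly when the $\delta a_j$ are linearly independent. In particular $M\otimes_{M_0}\Omega(M_0)\to\Omega(M)$ is injective for every subfield $M_0\supset\C$.
\item A $\C$-derivation $\partial$ of $M$ acts on $\Omega(M)$ by $\partial(a\,\delta b)=(\partial a)\,\delta b+a\,\delta(\partial b)$.
\end{itemize}
Suppose $M$ is the field of meromorphic functions on a polydisc and $z_1,\dots,z_k$ are functionally independent. Let $F_j$ be the field of meromorphic functions of $z_j$ alone. These fields are algebraically independent over $\C$, so the subspaces $M\,\delta F_j$ form a direct sum.

\begin{lemma}\label{alg}
For nonstationary $x$, the calibration function is algebraic.
\end{lemma}

\begin{proof}
Let $M$ be the field of meromorphic functions on a small bidisc about a point of the diagonal of $J\times J$. Let $F$ and $F'$ be the subfields of functions of $s$ alone and of $s'$ alone. Put
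\[
\theta_j=\delta\big(\varphi^{(j)}(K)\big)-\varphi^{(j+1)}(K)\,\delta K,\qquad j\ge0 .
\]
Assume that $\varphi$ is transcendental. Then $\theta_0\ne0$. Direct differentiation gives
\begin{equation}\label{rec}
\partial_s\theta_j=(\partial_sK)\,\theta_{j+1},\qquad \partial_{s'}\theta_j=(\partial_{s'}K)\,\theta_{j+1}.
\end{equation}

Both $K$ and $\varphi(K)$ have finite rank. So $\theta_0\in A_0\oplus B_0$, where $A_0$ has a finite basis $\delta a_k$ with $a_k\in F$, and $B_0$ has a finite basis $\delta b_k$ with $b_k\in F'$. The space $A_0\oplus M\,\delta F'$ is stable under $\partial_{s'}$. The space $M\,\delta F\oplus B_0$ is stable under $\partial_s$. By (\ref{rec}), every $\theta_j$ lies in both, hence in $A_0\oplus B_0$.

There is therefore a least $N\ge1$ with $\theta_N=\sum_{j<N}c_j\theta_j$. The $\theta_j$ come from the subfield $\C(K,\varphi(K),\varphi'(K),\dots)$, so the $c_j$ are meromorphic functions of $K$. On a disc $\Delta$ free of their poles, take a nonzero holomorphic solution of
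\[
y_j'+y_{j-1}+c_j\,y_{N-1}=0\qquad(0\le j<N,\ \ y_{-1}=0).
\]
We may choose $\Delta$ and pass to a smaller bidisc, centred at a real point, that $K$ maps into $\Delta$. The element $\Theta=\sum_{j<N}y_j(K)\,\theta_j$ is nonzero, and (\ref{rec}) gives $\partial_s\Theta=\partial_{s'}\Theta=0$.

Write $\Theta=\sum u_k\,\delta a_k+\sum v_k\,\delta b_k$. The $M\,\delta F$ component of $\partial_{s'}\Theta$ is $\sum(\partial_{s'}u_k)\,\delta a_k$, so each $u_k$ depends on $s$ alone. Likewise each $v_k$ depends on $s'$ alone. Thus $\Theta$ is a differential built from functions of $K$, and it is also the sum of a differential built from $s$ and one built from $s'$.

Now take four variables. Let $K_{ij}$ and $\Theta_{ij}$ be obtained by substituting $(s_i,s_j)$ for $(s,s')$, with $i=1,2$ and $j=3,4$. The splitting gives
\[
\Theta_{13}-\Theta_{14}-\Theta_{23}+\Theta_{24}=0 .
\]
Each $\Theta_{ij}$ is nonzero and is built from functions of $K_{ij}$. By the direct sum property, the four $K_{ij}$ are functionally dependent. Divide the row of $K_{ij}$ in their Jacobian by $\partial_{s_j}K_{ij}$. The determinant becomes, up to sign, the difference of the two sides of (\ref{web}). Its vanishing contradicts Lemma \ref{four}.
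\end{proof}

\section{Algebraic calibration functions}

It remains to exclude an algebraic $\varphi$ other than the identity, for nonstationary $x$. The first step makes the calibration polynomial. The later steps use the positivity of $\rho$, the dimension of spacetime and the Lorentz signature.

Let $U$ be a smooth affine dense open subset of the Zariski closure of $\{(x(s),\tilde x(s)):s\in J\}$ in $\C^8$. It is irreducible, because the curve is analytic. I shall shrink $U$ and $J$ freely, which is harmless for the claim $\varphi(z)=z$. The kernels $K$ and $\tilde K$ extend to regular functions on $U\times U$.

Let $Z$ and $\tilde Z$ be the Zariski closures of $x$ and $\tilde x$ in $\C^4$. By (\ref{tri}) and Lemma \ref{alg}, the coordinates of each worldline are algebraic over those of the other. Hence $U$, $Z$ and $\tilde Z$ have a common dimension $d\ge1$.

\begin{lemma}\label{log}
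Suppose that $K$ factors through a morphism $\pi:U\times U\to C$, where $C$ is a smooth irreducible affine curve. Then $C$ is the affine line.
\end{lemma}

\begin{proof}
A regular one-form on a smooth variety is called logarithmic if it has at most logarithmic poles on a normal crossings compactification. This notion is independent of the compactification and is preserved by pullback \cite{iitaka}. By the K\"unneth formula, a logarithmic one-form on $U\times U$ is a sum of one-forms from the two factors.

A curve of genus $p$ with $q\ge1$ punctures carries $p+q-1$ independent logarithmic forms. If $C$ is not the affine line, it thus has a nonzero one, locally $e(K)\,dK$. Its pullback, restricted to the worldline, gives $e(K)\,\partial_sK=a(s)$ and $e(K)\,\partial_{s'}K=b(s')$. Then $Q=a(s)/b(s')$, contrary to Lemma \ref{four}.
\end{proof}

\begin{lemma}\label{poly}
There are real polynomials $g,\tilde g$, both of the form $h+O(h^2)$, and a regular function $h$ on $U\times U$ with
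\[
K=g(h),\qquad \tilde K=\tilde g(h).
\]
On the worldline, near the diagonal, $h=\eta(K)$, where $\eta$ is the local inverse of $g$ at $0$. Neither polynomial has a critical point on the negative real axis.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the irreducible plane curve containing the graph of $\varphi$. The map $(K,\tilde K):U\times U\to\Gamma$ is dominant. Since $U\times U$ is normal, it lifts to a morphism $h$ into the normalization of $\Gamma$. By Lemma \ref{log} the normalization is the affine line. It is so over $\R$ as well, because $\Gamma$ is real and the single point at infinity of the normalization is then real. This gives a generically injective parametrization $(g,\tilde g)$ of $\Gamma$ by real polynomials.

The germ $z\mapsto(z,\varphi(z))$ lifts to a real-analytic germ $\eta$ with $g(\eta(z))=z$. A real affine change of parameter achieves $\eta(z)=z+O(z^2)$. This proves the first two assertions.

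Put $f(t)=-g(-t)$ and $\tilde f(t)=-\tilde g(-t)$. By (\ref{phi}), $G\circ f=\tilde G\circ\tilde f$ for small $t>0$. Suppose $t_0$ is the least positive point that is critical for $f$ or for $\tilde f$. Both are positive on $(0,t_0]$, so the identity continues to a complex neighbourhood of $t_0$. Since $G'$ and $\tilde G'$ do not vanish, $f(t)=f(t')$ is equivalent there to $\tilde f(t)=\tilde f(t')$. The parametrization would be at least two-to-one near $-t_0$, a contradiction.
\end{proof}

If $g$ and $\tilde g$ both have degree one, then $\varphi(z)=z$. The next two lemmas show that this is so.

\begin{lemma}\label{high}
If $d\ge2$, then $g$ and $\tilde g$ have degree one.
\end{lemma}

\begin{proof}
The argument is the same for both, so suppose $g'(c)=0$ for some $c\in\C$. Shrink $U$ so that $x:U\to\C^4$ is an immersion with nondegenerate induced metric. This is possible because, at general points of the worldline, the real tangent space of $Z$ contains a timelike vector.

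The hypersurface $h=c$ has a component $D$ that dominates both factors of $U\times U$. Otherwise, after shrinking $U$, $h$ would map into $\C\setminus\{c\}$, contrary to Lemma \ref{log}. At a point $(p,p')$ of $D$ we have $dK=g'(c)\,dh=0$. So $\xi=x(p')-x(p)$ is normal to $Z$ at $x(p)$, and $\xi^2=c_0:=g(c)$.

The map $(p,p')\mapsto(p,\xi)$ sends $D$, with finite fibres, into the normal bundle of $U$. This bundle has dimension $4$ and $\dim D=2d-1$. Hence $d=2$, and the closure $X$ of the image is a hypersurface in the normal bundle. For general $p$, $X$ contains a component of the conic $\xi^2=c_0$ in the normal plane at $p$.

The map $(p,\xi)\mapsto x(p)+\xi$ sends the three-dimensional $X$ into the surface $Z$. Its Jacobian therefore vanishes on $X$. That Jacobian is $\det(1-A_\xi)$, where $A_\xi$ is the shape operator. It is a polynomial in $\xi$ of degree at most two, equal to $1$ at $\xi=0$. This excludes $c_0=0$, for which the components are lines through the origin. So the conic is irreducible and $\det(1-A_\xi)=1-\xi^2/c_0$. That is,
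\begin{equation}\label{shape}
{\rm tr}\,A_\xi=0,\qquad \det A_\xi=-\xi^2/c_0 .
\end{equation}
This would be a minimal surface of constant nonzero curvature. In real Euclidean space such surfaces are known not to exist \cite{bryant}. Here is a direct argument for the complex case at hand.

Take local null coordinates, so that $x_u^2=x_v^2=0$ and $\gamma=x_u\cdot x_v\ne0$. The vector $x_{uv}$ is normal, and the trace condition makes it zero. Write
\[
x_{uu}=(\gamma_u/\gamma)\,x_u+N_1,\qquad x_{vv}=(\gamma_v/\gamma)\,x_v+N_2,
\]
with $N_1,N_2$ normal. The determinant condition reads $(\xi\cdot N_1)(\xi\cdot N_2)=\gamma^2\xi^2/c_0$. Hence $N_1$ and $N_2$ are nonzero null vectors with $N_1\cdot N_2=2\gamma^2/c_0$. Since $\gamma_{uv}=x_{uu}\cdot x_{vv}$, we obtain
\begin{equation}\label{gram}
\gamma\gamma_{uv}-\gamma_u\gamma_v=\gamma\,N_1\cdot N_2=2\gamma^3/c_0 .
\end{equation}

The vectors $x_u,x_{uu}$ span a totally null plane, to which $x_{uuu}$ is orthogonal. In $\C^4$ such a plane is its own orthogonal complement, so it contains $x_{uuu}$. Thus $x_u\wedge x_{uu}$ is a function of $u$ times a constant bivector. Likewise $x_v\wedge x_{vv}$ is a function of $v$ times a constant bivector. The left side of (\ref{gram}) is the scalar product of these two bivectors. By (\ref{gram}), $\gamma$ is then a function of $u$ times a function of $v$. This makes the left side zero, a contradiction.
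\end{proof}

\begin{lemma}\label{low}
If $d=1$ and $I$ is unbounded, then $g$ and $\tilde g$ have degree one.
\end{lemma}

\begin{proof}
Say $I$ is unbounded above; the other case follows by reversing time. By Lemma \ref{ode} applied to $\eta(r^2)$, $h$ extends to a symmetric real-analytic kernel of finite rank on $I\times I$. There $K=g(h)$ and $\tilde K=\tilde g(h)$. The kernel $h$ vanishes on the diagonal. It is positive elsewhere, since it is positive near the diagonal of $J\times J$ and $g(h)=K>0$ prevents further zeros.

Write $h=\sum c_{jk}\,h(s,s_j)\,h(s',s_k)$. The functions $h(\cdot,s_j)$ and the coordinates of $x$ and $\tilde x$ are algebraic functions of $x^0$, which tends to infinity. By Puiseux's theorem they are real Laurent series at infinity in some root $v$ of $x^0$. Let $h_\infty(v,v')$ be the homogeneous part of $h$ of top degree $m$. It is a nonzero symmetric Laurent polynomial that vanishes on the diagonal, and
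\[
\lambda^{-m}h(\lambda v,\lambda v')\longrightarrow h_\infty(v,v')\qquad(\lambda\to\infty),
\]
locally uniformly with all derivatives.

If $m<0$, the proper time between $v$ and $2v$ is at most $\sqrt{K(v,2v)}=O(v^{m/2})$. Summing over dyadic intervals would give a finite duration. So $m\ge0$.

Suppose $g$ has degree $k\ge2$; the argument for $\tilde g$ is identical. Set
\[
K_\infty=\lim_{\lambda\to\infty}\lambda^{-km}K(\lambda v,\lambda v'),\qquad B=-\tfrac12\,\partial_v\partial_{v'}K_\infty .
\]
The kernel $B$ is a limit of positive multiples of the Minkowski products $x_v(\lambda v)\cdot x_v(\lambda v')$. Hence the matrices $(B(v_i,v_j))$ and $(\partial_v^i\partial_{v'}^jB(v_0,v_0))$, at positive real arguments, have at most one positive eigenvalue. In each of the two cases below I show that $g$ has a negative critical point, which contradicts Lemma \ref{poly}.

\smallskip\noindent
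\underline{Case $m>0$.} Here $K_\infty=c\,h_\infty^k$, where $c$ is the leading coefficient of $g$. By symmetry $h_\infty=(v-v')^{2l}e(v,v')$ with $l\ge1$ and $e(v_0,v_0)\ne0$ for some $v_0>0$. So $B$ vanishes on the diagonal to order exactly $N=2lk-2\ge2$, with leading coefficient
\[
c_1=lk(2lk-1)\,c\,e(v_0,v_0)^k
\]
at $v_0$. Consider the derivative matrix with $0\le i,j\le N$. Its entries vanish for $i+j<N$ and equal $(-1)^jN!\,c_1$ for $i+j=N$. It thus has $N/2$ positive eigenvalues, $N/2$ negative ones, and one more with the sign of $(-1)^{N/2}c_1$. This forces $N=2$ and $c_1>0$, so $k=2$ and $c>0$. Then $g=h+ch^2$ is critical at $-1/(2c)<0$.

\smallskip\noindent
\underline{Case $m=0$.} Put $\zeta=v/v'$ and $X=(\zeta+\zeta^{-1})/2$. Then $h_\infty=p(X)$, where $p$ is a nonconstant real polynomial with $p(1)=0$ and $p\ge0$ for $X\ge1$. Expand in Chebyshev polynomials:
\[
K_\infty=g(p(X))=\sum_{j\ge1}c_j\big(T_j(X)-1\big),\qquad
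vv'B=\tfrac14\sum_{j\ge1}j^2c_j\,(\zeta^j+\zeta^{-j}).
\]
The powers of $v$ are linearly independent, so each nonzero $c_j$ contributes one positive and one negative square to $B$. Exactly one term can therefore occur, and $g\circ p=c_j(T_j-1)$. Differentiation at $X=1$ gives $p'(1)=j^2c_j$, whence $c_j>0$.

It follows that $g\circ p\le0$ on $[-1,1]$. The interval $p([-1,1])$ contains $0$, and $g$ is positive just to the right of $0$. So $p\le0$ on $[-1,1]$. Any critical point of $g$ equals $p(X)$ for some complex $X$. This $X$ is critical for $T_j$ and so lies in $(-1,1)$. The critical point of $g$ is thus real and at most $0$, and it is not $0$ because $g'(0)=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The stationary case was settled in Section 4. For nonstationary $x$, Lemmas \ref{alg} and \ref{poly} apply. The hypothesis on $x$ says that $d\ge2$ or that $I$ is unbounded. By Lemma \ref{high} or Lemma \ref{low}, $g(h)=\tilde g(h)=h$. Hence $\varphi(z)=z$, and (\ref{phi}) gives $\tilde K=K$ and $\tilde G=G$.
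\end{proof}

\section{Conclusions}

The first conclusion is that the universality of the Unruh relation extends to all accelerated stationary motions. Each has its own exact balance law (\ref{law}), valid for every scalar field, and no two noncongruent motions share a law. Thermal detailed balance is the one case in which the involution is affine.

The second conclusion is that the radiometric reading of the VFN needs neither stationarity nor prior knowledge of the field. For the worldlines of Theorem \ref{main}, no choice of masses, couplings or interactions makes one motion reproduce the lowest-order detector record of a different one.

The limits of these results should be stated. They use exact lowest-order probabilities for both signs of the gap, and I have given no estimate of stability under measurement errors. The true worldline is assumed real-analytic, although its competitor need only be smooth. Two cases remain open: general smooth worldlines, and nonstationary algebraic arcs that have no analytic timelike continuation of infinite duration.

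\begin{thebibliography}{99}
\bibitem{unruh} W. G. Unruh, Phys. Rev. D {\bf 14} (1976) 870.
\bibitem{bw} J. J. Bisognano and E. H. Wichmann, J. Math. Phys. {\bf 16} (1975) 985; G. L. Sewell, Ann. Phys. {\bf 141} (1982) 201.
\bibitem{letaw} J. R. Letaw, Phys. Rev. D {\bf 23} (1981) 1709.
\bibitem{rosu} H. C. Rosu, \emph{Relativistic quantum field inertia and vacuum field noise spectra}, Int. J. Theor. Phys. {\bf 39} (2000), arXiv:gr-qc/9905049.
\bibitem{good} M. Good, B. A. Ju\'arez-Aubry, D. Moustos and M. Temirkhan, \emph{Unruh-like effects: effective temperatures along stationary worldlines}, arXiv:2004.08225; B. A. Ju\'arez-Aubry and D. Moustos, \emph{Asymptotic states for stationary Unruh--DeWitt detectors}, arXiv:1905.13542.
\bibitem{om} N. Obadia and M. Milgrom, \emph{Unruh effect for general trajectories}, arXiv:gr-qc/0701130.
\bibitem{matsuda} T. Matsuda, \emph{The Unruh effect beyond uniform acceleration: two competing origins of the detector response}, arXiv:2612.40185.
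\bibitem{ak} A. Ahmadzadegan and A. Kempf, \emph{On the Unruh effect, trajectories and information}, arXiv:1702.00472.
\bibitem{drgm} J. de Ram\'on, L. J. Garay and E. Mart\'{\i}n-Mart\'{\i}nez, \emph{Direct measurement of the two-point function in quantum fields}, arXiv:1807.00013.
\bibitem{pm} T. R. Perche and E. Mart\'{\i}n-Mart\'{\i}nez, \emph{The geometry of spacetime from quantum measurements}, arXiv:2111.12724.
\bibitem{adsv} N. Alkofer, G. D'Odorico, F. Saueressig and F. Versteegen, Phys. Rev. D {\bf 94} (2016) 104055.
\bibitem{ns} J. von Neumann and I. J. Schoenberg, Trans. Amer. Math. Soc. {\bf 50} (1941) 226.
\bibitem{ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. {\bf 93} (1971) 252.
\bibitem{er} G. Elekes and L. R\'onyai, J. Combin. Theory Ser. A {\bf 89} (2000) 1.
\bibitem{hy} X. Cheng, A. J. Di Scala and Y. Yuan, \emph{K\"ahler submanifolds and the Umehara algebra}, arXiv:1601.05907; J. Park, \emph{Finite-rank rigidity and Nash-curve discreteness for correlation potentials}, arXiv:2610.40475.
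\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II} (Academic Press, 1975), Section IX.8.
\bibitem{widder} D. V. Widder, \emph{The Laplace Transform} (Princeton University Press, 1941), Chapter II.
\bibitem{eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry} (Springer, 1995), Chapter 16.
\bibitem{iitaka} S. Iitaka, \emph{Algebraic Geometry} (Springer, 1982), Chapter 11.
\bibitem{bryant} R. L. Bryant, Trans. Amer. Math. Soc. {\bf 290} (1985) 259.
\end{thebibliography}

\end{document}
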